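\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of uniform syndeticity in multiple recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the uniform syndeticity theorem of Jamneshan and Pan, in a stronger form. For every $d\geq1$ and $\varepsilon>0$ there are $\delta>0$ and $K\geq1$ with the following property. If $T_1,\ldots,T_d$ are commuting measure-preserving actions of an amenable group $\Gamma$ on a probability space and $\mu(E)\geq\varepsilon$, then $\Gamma$ is a union of $K$ left translates of
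\[
\bigl\{g\in\Gamma\colon \mu\bigl(E\cap (T_1^g)^{-1}E\cap\cdots\cap(T_1^g\cdots T_d^g)^{-1}E\bigr)\geq\delta\bigr\}.
\]
Jamneshan and Pan proved this for solvable groups, with constants that also depend on the derived length, and asked about the class of all amenable groups.

The proof uses invariant means, one explicit extension of a system, Lebesgue's density theorem and random sampling. It assumes no earlier recurrence, convergence or removal theorem.
\end{abstract}

\maketitle

\section{Introduction}

A subset $R$ of a group $\Gamma$ is \emph{$K$-syndetic} if $\Gamma=g_1R\cup\cdots\cup g_KR$ for some $g_1,\ldots,g_K\in\Gamma$. Our groups are discrete and may be uncountable. Given pairwise commuting measure-preserving $\Gamma$-actions $T_1,\ldots,T_d$ on a probability space $(X,\mu)$ and a measurable set $E$, we write
\[
c_E(g):=\mu\Bigl(\bigcap_{i=0}^d\bigl(T^g_{[1,i]}\bigr)^{-1}(E)\Bigr),
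\qquad T^g_{[a,b]}:=T_a^g\circ\cdots\circ T_b^g,
\]
where an empty composition is the identity.

The following multiple recurrence theorem is due to Furstenberg and Katznelson \cite{FK78} for $\Gamma=\mathbb Z$, to Bergelson, McCutcheon and Zhang \cite{BMZ} for $d=2$, and to Austin \cite{Aus16} in general.

\begin{theorem}\label{thm-austin}
If $\Gamma$ is countable and amenable and $\mu(E)>0$, then the averages of $c_E$ along any left F\o lner sequence have a positive limit.
\end{theorem}

It follows that $\{g\colon c_E(g)\geq\delta\}$ is $K$-syndetic for some $\delta>0$ and some $K$. One would like these constants to depend on as little as possible. Uniformity for $\mathbb Z$-actions is studied in \cite{BHMP}, for a fixed countable abelian group in \cite{FK85}, and for two actions of groups in a uniformly amenable class in \cite{DGIJM}. Jamneshan and Pan \cite[Theorem 1.5]{JP} proved the following.

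\begin{theorem}[Uniform syndeticity, solvable case]\label{thm-JP}
Given $d,l\geq1$ and $\varepsilon>0$, there are $\delta>0$ and $K\geq1$ such that $\{g\in\Gamma\colon c_E(g)\geq\delta\}$ is $K$-syndetic whenever $\Gamma$ is solvable of derived length $l$ and $\mu(E)\geq\varepsilon$.
\end{theorem}

Their proof applies an uncountable version of Theorem \ref{thm-austin} to an ultraproduct of counterexamples. That version needs canonical models of probability algebras, a transfinite construction of sated extensions, relative co-induction, Austin's towers of Host--Kra-type joinings, the convergence theorem of Zorin-Kranich \cite{ZK}, and an infinitary removal lemma. We keep only the last ingredient, which we prove in under a page, and we obtain more.

\begin{theorem}[Uniform syndeticity, amenable case]\label{thm-main}
Given $d\geq1$ and $\varepsilon>0$, there are $\delta>0$ and $K\geq1$ with the following property. For every amenable group $\Gamma$, all pairwise commuting measure-preserving $\Gamma$-actions $T_1,\ldots,T_d$ on a probability space $(X,\mu)$, and every measurable set $E$ with $\mu(E)\geq\varepsilon$, the set $\{g\in\Gamma\colon c_E(g)\geq\delta\}$ is $K$-syndetic. One can take $K\leq(32/\delta)^{2^{d+1}-2}$.
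\end{theorem}

\begin{remark}
Solvable groups are amenable, so Theorem \ref{thm-main} contains Theorem \ref{thm-JP}. It also contains the version for uniformly amenable classes \cite[Theorem 3.2]{JP}, and it answers the question on arbitrary amenable groups raised in \cite[\S1.2]{JP}.
\end{remark}

In Section \ref{sec-main} we deduce Theorem \ref{thm-main} by random sampling from the next statement, which is proved in Section \ref{sec-positive}.

\begin{theorem}\label{thm-positive}
Given $d\geq1$ and $\varepsilon>0$, there is $\beta>0$ such that, in the setting of Theorem \ref{thm-main}, every left-invariant mean $m$ on $\Gamma$ satisfies $\int c_E\,dm\geq\beta$.
\end{theorem}

\subsection{Combinatorial application}
Let a finite group $\Gamma$ act on each coordinate of $\Gamma^d$ by left multiplication. Theorem \ref{thm-main} then gives \cite[Corollary 1.11]{JP} with no solvability assumption.

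\begin{corollary}
Let $\delta,K$ be as in Theorem \ref{thm-main}, let $\Gamma$ be a finite group, and let $E\subseteq\Gamma^d$ have at least $\varepsilon|\Gamma|^d$ elements. Call $g\in\Gamma$ popular if at least $\delta|\Gamma|^d$ points $x\in\Gamma^d$ satisfy
\[
(gx_1,\ldots,gx_i,x_{i+1},\ldots,x_d)\in E\qquad\text{for all }0\leq i\leq d.
\]
Then the popular elements form a $K$-syndetic set.
\end{corollary}

\subsection{Discussion}
The plan for Theorem \ref{thm-positive} is Austin's \cite{Aus09,Aus10,Aus16}: extend the system until certain $\sigma$-algebras of invariant sets become relatively independent, and then apply a form of Tao's infinitary removal lemma \cite{Tao07}. The subgroups $H_e$ in Section \ref{sec-positive} are also taken from \cite{Aus16}. Our main simplification is to allow finitely additive measures. The required extension is then just the product of the system with the acting group (Lemma \ref{lem-extension}), and countable additivity is recovered once, at the end. That last step includes an ultralimit, which gives uniformity as in \cite{DGIJM,JP}. We never take an ultraproduct of groups, which is why amenability suffices.

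Several other ideas are borrowed. The coordinates in Lemma \ref{lem-extension} come from the usual reduction of corners to hypergraph removal; see \cite{Sol,BT} for noncommutative versions. Deriving removal from Lebesgue's density theorem is due to Elek and Szegedy \cite{ES}. For countably additive systems, Lemma \ref{lem-unique} follows from \cite{ZK}. Our direct proof of it uses the drop in complexity that drives the convergence proofs of Tao \cite{Tao08} and Walsh \cite{Walsh}. The sampling in Lemma \ref{lem-sample} is Maurey's empirical method, used in a similar spirit by Croot and Sisask \cite{CS}.

We obtain no explicit value of $\delta$. We also do not reprove the norm convergence in \cite[Theorem 1.10]{JP}, since it is not needed.

\section{Tools}

\subsection{Means and correlations}
A \emph{mean} on a set $X$ is a positive linear functional $\mu$ on the space of all bounded real functions on $X$, with $\mu(1)=1$. We write it as an integral and put $\mu(A):=\mu(1_A)$. An iterated integral of two means is a mean on the product set. The order of integration matters, and we never exchange it.

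Let $\Gamma$ be amenable and $d\geq0$. Put $V:=\{0,\ldots,d\}$ and $G:=\Gamma^V$, and fix a left-invariant mean $\theta$ on the amenable group $G$. For $g\in\Gamma$ and $i\in V$, let $g^{[i]}\in G$ have entry $g$ in the coordinates $0,\ldots,i$ and entry $1$ elsewhere.

\begin{definition}
A \emph{system} is a set $X$ with an action of $G$ and a $G$-invariant mean $\mu$. We denote the actions of the coordinate copies of $\Gamma$ by $T_0,\ldots,T_d$, so that $g^{[i]}x=T^g_{[0,i]}x$. A \emph{correlation of order $d$} is a function on $\Gamma$ of the form
\[
c(g)=\int\prod_{i=0}^d f_i(g^{[i]}x)\,d\mu(x),
\]
where $(X,\mu)$ is a system and $f_0,\ldots,f_d\colon X\to[-1,1]$.
\end{definition}

The function $c_E$ of the introduction is a correlation of order $d$. To see this, let $T_0$ be trivial and extend the given probability measure to a mean $\mu_0$ by the Hahn--Banach theorem. The mean $f\mapsto\iint f(yx)\,d\mu_0(x)\,d\theta(y)$ is $G$-invariant and still agrees with the given measure on measurable sets. Now take every $f_i$ to be $1_E$.

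\begin{lemma}\label{lem-order}
Let $c$ be a correlation of order $d$.
\begin{itemize}
\item[(i)] The function $g\mapsto c(g^{-1})$ is a correlation of order $d$.
\item[(ii)] If $d\geq1$, then $c(g)=\langle f,F_g\rangle$ for vectors $f,F_g$ in the unit ball of a real Hilbert space with the following property. For every mean $\rho$ on $\Gamma^2$ and every $w\colon\Gamma^2\to[-1,1]$, the function
\[
h\mapsto\int w(s,t)\,\langle F_{sh},F_{th}\rangle\,d\rho(s,t)
\]
is a correlation of order $d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Replacing $x$ by $T^g_{[0,d]}x$ gives $c(g^{-1})=\int\prod_i f_i(T^g_{[i+1,d]}x)\,d\mu(x)$. This is the correlation of $f_d,\ldots,f_0$ for the actions $\mathrm{id},T_d,\ldots,T_1$.

(ii) Use the Hilbert space obtained from the bounded functions on $X$ with the form $\langle\phi,\phi'\rangle=\int\phi\phi'\,d\mu$. Put $f:=f_0$ and $F_g:=\prod_{i=1}^d f_i\circ T^g_{[1,i]}$. Since $T_0^g$ preserves $\mu$, we have $c(g)=\langle f,F_g\rangle$. Moreover,
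\[
\langle F_{sh},F_{th}\rangle=\int\prod_{i=1}^d\phi_i(T^h_{[1,i]}x,s,t)\,d\mu(x),
\qquad \phi_i(x,s,t):=f_i(T^s_{[1,i]}x)\,f_i(T^t_{[1,i]}x).
\]
Give $X\times\Gamma^2$ the mean $\iint\cdot\,d\mu\,d\rho$ and the $d$ actions $T_1,\ldots,T_d$ on the first factor. The function in question is the correlation of $w\phi_1,\phi_2,\ldots,\phi_d$ in this system.
\end{proof}

\begin{lemma}\label{lem-unique}
All left-invariant means on $\Gamma$ take the same value $L(c)$ on a correlation $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-order}(i), it is enough to prove this for right-invariant means. We induct on the order $d$. Correlations of order $0$ are constant. Let $d\geq1$, write $c(g)=\langle f,F_g\rangle$ as above, and let $m,m'$ be right-invariant means. Define vectors $D,D'$ by requiring, for all $z$,
\[
\langle D,z\rangle=\int\langle F_s,z\rangle\,dm(s),\qquad
\langle D',z\rangle=\int\langle F_s,z\rangle\,dm'(s).
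\]
Right invariance gives $\langle D,F_h\rangle=\int\langle F_{sh},F_h\rangle\,dm(s)$. As a function of $h$, this is a correlation of order $d-1$ by Lemma \ref{lem-order}(ii). So $m$ and $m'$ agree on it, which says that $\langle D,D\rangle=\langle D,D'\rangle$. By symmetry $\langle D',D'\rangle=\langle D,D'\rangle$. Hence $\|D-D'\|^2=0$, and $m(c)=\langle f,D\rangle=\langle f,D'\rangle=m'(c)$.
\end{proof}

\subsection{A removal lemma}
In this subsection all measures are countably additive. Let $P$ be the family of nonempty subsets of $V$. Consider a probability space $(\Omega,\Sigma,\nu)$ with $\sigma$-subalgebras $\Sigma_e$, $e\in P$, such that $\Sigma_{\{i\}}=\Sigma$ for all $i$, and $\Sigma_{e'}\subseteq\Sigma_e$ whenever $e\subseteq e'$. Let $\Sigma_{>e}$ be the $\sigma$-algebra generated by all $\Sigma_{e'}$ with $e'\supsetneq e$; it is trivial for $e=V$.

\begin{lemma}\label{lem-removal}
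Let $\lambda$ be a probability measure on $\Omega^V$ with all marginals equal to $\nu$. Assume that for every $e\in P$, every $j\in e$ and every bounded $\Sigma_e$-measurable $f$:
\begin{itemize}
\item[(a)] $f(\omega_i)=f(\omega_j)$ holds $\lambda$-almost surely for each $i\in e$;
\item[(b)] if $\mathbb E(f|\Sigma_{>e})=0$, then $\int f(\omega_j)\prod_{i\in V\setminus e}1_{A_i}(\omega_i)\,d\lambda=0$ for all $A_i\in\Sigma$.
\end{itemize}
Then $\nu(E)>0$ implies $\lambda(E^V)>0$.
\end{lemma}

\begin{proof}
Step 1: we reduce to finitely many random variables. We choose $\Sigma_e$-measurable functions $\xi_e\colon\Omega\to[0,1]$, with $\xi_{\{i\}}=1_E$, such that the conditional distribution of $\xi_e$ given $\Sigma_{>e}$ depends only on $\xi_{>e}:=(\xi_{e'})_{e'\supsetneq e}$. This is done in order of increasing $|e|$. Once $\xi_e$ is chosen, the functions $\nu(\xi_e\leq t\,|\,\Sigma_{>e})$, $t\in\mathbb Q$, are measurable with respect to countably many sets, each lying in some $\Sigma_{e'}$ with $e'\supsetneq e$. When we reach $e'$, we list the sets of $\Sigma_{e'}$ that have arisen in this way as $B_1,B_2,\ldots$ and put $\xi_{e'}:=\sum_n3^{-n}1_{B_n}$. Denote the conditional distribution function of $\xi_e$ by $\Psi_e(t|\xi_{>e})$.

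Regard $\xi_e$ as a function on $\Omega^V$ by evaluating it at $\omega_{\min e}$. By (a), any $\omega_i$ with $i\in e$ gives the same value almost surely. In particular, if $e'\not\subseteq e$, then $\xi_{e'}$ is almost surely a function of some $\omega_i$ with $i\notin e$. Applying (b) to $f=1_{\{\xi_e\leq t\}}-\Psi_e(t|\xi_{>e})$, we conclude that
\begin{equation}\label{eq-conditional}
\text{under $\lambda$, given $(\xi_{e'})_{e'\not\subseteq e}$, the distribution function of $\xi_e$ is $\Psi_e(\cdot|\xi_{>e})$.}
\end{equation}

Step 2: we pass to independent coordinates. Recall the distributional transform \cite{Rus}. If $\xi$ has distribution function $\Psi$ and $v$ is an independent uniform variable on $[0,1]$, then $u=(1-v)\Psi(\xi-)+v\Psi(\xi)$ is uniform, and $\xi=\inf\{t\colon\Psi(t)\geq u\}$ almost surely. (Realize $\xi$ as the quantile of a uniform variable $u'$. Given $\xi$, both $u$ and $u'$ are uniform on $[\Psi(\xi-),\Psi(\xi)]$.)

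Adjoin uniform variables $v_e$, $e\in P$, independent of each other and of $\omega$, and put
\[
u_e:=(1-v_e)\,\Psi_e(\xi_e-\,|\,\xi_{>e})+v_e\,\Psi_e(\xi_e\,|\,\xi_{>e}).
\]
By \eqref{eq-conditional}, under $\lambda$ the variable $u_e$ is uniform and independent of $(\xi_{e'},v_{e'})_{e'\not\subseteq e}$. It is therefore independent of $(u_{e'})_{e'\not\subseteq e}$. Listing $P$ in order of decreasing size, we see that $u=(u_e)_{e\in P}$ is uniform on $[0,1]^P$.

Also, $\xi_e$ is almost surely a Borel function of $u_e$ and $\xi_{>e}$, and hence, by downward induction, of $(u_{e'})_{e'\supseteq e}$. So for each $i\in V$ there is a Borel set $S_i\subseteq[0,1]^P$, depending only on the coordinates $e\ni i$, such that almost surely
\begin{equation}\label{eq-Si}
\omega_i\in E\iff u\in S_i.
\end{equation}
Thus $\lambda(E^V)$ is the Lebesgue measure of $S_0\cap\cdots\cap S_d$.

Step 3: we find a common density point. Replace $\lambda$ by the image $\Delta$ of $\nu$ under the diagonal map $\Omega\to\Omega^V$, keeping the same functions $\xi_e$ and $u_e$. Fix $i$. Under both measures, $(\xi_e,u_e)_{e\ni i}$ is almost surely given by the same function of $(\omega_i,v)$, and $(\omega_i,v)$ has the same law. So under $\Delta$ the vector $(u_e)_{e\ni i}$ is still uniform and \eqref{eq-Si} still holds. By Lebesgue's density theorem in the coordinates $e\ni i$, the point $u$ is almost surely a density point of $S_i$ on the event $\omega_i\in E$.

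Under $\Delta$ these $d+1$ events coincide, and they have probability $\nu(E)>0$. Hence some point of $(0,1)^P$ is a density point of every $S_i$. Each $S_i$ fills more than $d/(d+1)$ of a small cube around this point, so $S_0\cap\cdots\cap S_d$ has positive measure.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We show that the value $L(c)$ is approximated by an average of boundedly many translates of $c$.

\begin{lemma}\label{lem-sample}
Let $c$ be a correlation of order $d$ and let $0<\eta\leq1$. There are $s_1,\ldots,s_K\in\Gamma$, with $K\leq(32/\eta)^{2^{d+1}-2}$, such that
\[
\Bigl|\frac1K\sum_{k=1}^Kc(s_kh)-L(c)\Bigr|\leq\eta\qquad\text{for all }h\in\Gamma.
\]
\end{lemma}

\begin{proof}
We induct on $d$. For $d=0$, take $K=1$. Let $d\geq1$ and write $c(g)=\langle f,F_g\rangle$ as in Lemma \ref{lem-order}. There is a finite set $\Phi\subseteq\Gamma$, of uncontrolled size, with
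\begin{equation}\label{eq-folner}
\Bigl|\frac1{|\Phi|}\sum_{s\in\Phi}c(sh)-L(c)\Bigr|\leq\frac\eta2\qquad\text{for all }h\in\Gamma.
\end{equation}
Otherwise, each member $\Phi_\kappa$ of a left F\o lner net would violate \eqref{eq-folner} at some $h_\kappa$. A weak$^*$ cluster point of the averages over the sets $\Phi_\kappa h_\kappa$ would be a left-invariant mean contradicting Lemma \ref{lem-unique}.

Let $N:=\lceil8/\eta^2\rceil$, choose $t_1,\ldots,t_N\in\Phi$ independently and uniformly at random, and put
\[
\psi(h):=\Bigl\|\frac1N\sum_{k=1}^NF_{t_kh}-\frac1{|\Phi|}\sum_{s\in\Phi}F_{sh}\Bigr\|^2.
\]
Expanding the square writes $\psi(h)/4$ as a finite combination of the $\langle F_{sh},F_{th}\rangle$, whose coefficients have absolute sum at most $1$. By Lemma \ref{lem-order}(ii), $\psi/4$ is a correlation of order $d-1$.

For each $h$, independence shows that the expectation of $\psi(h)$ is at most $1/N$. This expectation is a finite sum, so it commutes with any mean. We may therefore fix $t_1,\ldots,t_N$ with $L(\psi/4)\leq1/(4N)\leq\eta^2/32$. The induction hypothesis, with error $\eta^2/32$, gives $r_1,\ldots,r_M$ such that $M\leq(32/\eta)^{2^{d+1}-4}$ and
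\[
\frac1M\sum_{l=1}^M\psi(r_lh)\leq\frac{\eta^2}4\qquad\text{for all }h\in\Gamma.
\]
By \eqref{eq-folner} at the points $r_lh$ and the Cauchy--Schwarz inequality,
\[
\Bigl|\frac1{NM}\sum_{k,l}c(t_kr_lh)-L(c)\Bigr|\leq\frac\eta2+\frac1M\sum_{l=1}^M\psi(r_lh)^{1/2}\leq\eta.
\]
Since $N\leq(32/\eta)^2$, the $NM$ elements $t_kr_l$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $\beta\leq1$ from Theorem \ref{thm-positive} and put $\delta:=\beta/2$, so that $L(c_E)\geq2\delta$. Apply Lemma \ref{lem-sample} to $c_E$ with $\eta=\delta$. For every $h\in\Gamma$, some $k$ satisfies $c_E(s_kh)\geq\delta$. Thus the sets $s_k^{-1}\{g\colon c_E(g)\geq\delta\}$ cover $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm-positive}}\label{sec-positive}

For subsets $A_0,\ldots,A_d$ of a system, let $\Lambda(A_0,\ldots,A_d):=L(c)$, where $c$ is the correlation of their indicator functions. We construct a probability space on which $\Lambda$ defines a measure satisfying the hypotheses of Lemma \ref{lem-removal}.

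\subsection{An explicit extension}
For $y\in G$, we use the convention $y_{d+1}:=1$ and put $a_k(y):=y_k^{-1}y_{k+1}$ for $k\in V$. For $e\in P$, consider the subgroup
\[
H_e:=\{\gamma\in G\colon\gamma_0=1\text{ and }\gamma_k=\gamma_{k+1}\text{ for all }k\in V\setminus e\}.
\]
These subgroups increase with $e$, and $H_{\{i\}}$ is trivial. The equation $y'_ky_k^{-1}=y'_{k+1}y_{k+1}^{-1}$ is equivalent to $a_k(y')=a_k(y)$, so
\begin{equation}\label{eq-coset}
y'\in H_ey\iff y'_0=y_0\text{ and }a_k(y')=a_k(y)\text{ for all }k\in V\setminus e.
\end{equation}

Given a system $(X,\mu)$, let $X':=X\times G$, with the action $\gamma(x,y):=(\gamma x,\gamma y)$ and the mean $\mu':=\iint\cdot\,d\mu(x)\,d\theta(y)$. This is again a system. The projection $X'\to X$ is equivariant and carries $\mu'$ to $\mu$.

\begin{lemma}\label{lem-extension}
For every $e\in P$ there are maps $\pi_0,\ldots,\pi_d\colon X'\to X$ such that
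\begin{itemize}
\item[(i)] $\Lambda(A_0,\ldots,A_d)=\mu'\bigl(\bigcap_{i\in V}\pi_i^{-1}(A_i)\bigr)$ for all $A_0,\ldots,A_d\subseteq X$;
\item[(ii)] if $i\in e$, then $\pi_i(x,y)\in H_ex$ for all $(x,y)\in X'$;
\item[(iii)] if $i\notin e$, then $\pi_i$ is $H_{e\cup\{i\}}$-invariant.
\end{itemize}
\end{lemma}

\begin{proof}
Given $y\in G$, put $b_k:=a_k(y)$ for $k\in V\setminus e$ and $b_k:=1$ for $k\in e$. Define $g(y)\in\Gamma$ and $q(y),q_i(y)\in G$ by
\[
g(y):=y_0b_0b_1\cdots b_d,\qquad q(y)_k:=(b_k\cdots b_d)^{-1},\qquad q_i(y):=g(y)^{[i]}q(y).
\]
In coordinates,
\begin{equation}\label{eq-qi}
q_i(y)_k=\begin{cases}y_0b_0\cdots b_{k-1}&\text{if }k\leq i,\\ (b_k\cdots b_d)^{-1}&\text{if }k>i.\end{cases}
\end{equation}
We set $\pi_i(x,y):=q_i(y)y^{-1}x$.

(i) Let $c$ be the correlation of $1_{A_0},\ldots,1_{A_d}$. For fixed $y$, the map $x\mapsto q(y)y^{-1}x$ preserves $\mu$. Hence
\[
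\mu'\Bigl(\bigcap_{i\in V}\pi_i^{-1}(A_i)\Bigr)=\int c(g(y))\,d\theta(y).
\]
Pick $j\in e$ and $h\in\Gamma$. Replacing $y$ by $h^{[j]}y$ changes $y_0$ to $hy_0$ and preserves $a_k(y)$ for all $k\neq j$, so $g(h^{[j]}y)=hg(y)$. The image of $\theta$ under $y\mapsto g(y)$ is therefore a left-invariant mean on $\Gamma$. By Lemma \ref{lem-unique}, the integral equals $L(c)$.

(ii) By \eqref{eq-qi}, we have $q_i(y)_0=y_0$ and $a_k(q_i(y))=b_k$ for all $k\neq i$. If $i\in e$, then \eqref{eq-coset} gives $q_i(y)y^{-1}\in H_e$.

(iii) The element $b_i$ does not occur in \eqref{eq-qi}. So $q_i(y)$ depends only on $y_0$ and the $a_k(y)$ with $k\notin e\cup\{i\}$. By \eqref{eq-coset}, it is $H_{e\cup\{i\}}$-invariant. The point $y^{-1}x$ is invariant under all of $G$.
\end{proof}

\subsection{Passing to the limit}
Suppose that Theorem \ref{thm-positive} fails for some $d$ and $\varepsilon$. Then there are amenable groups $\Gamma_n$, systems $(X_n,\mu_n)$ for $\Gamma_n^V$, and sets $E_n\subseteq X_n$ with $\mu_n(E_n)\geq\varepsilon$ and $\Lambda(E_n,\ldots,E_n)\to0$. Iterate the extension above by setting $X_n^{(0)}:=X_n$ and $X_n^{(k+1)}:=(X_n^{(k)})'$. We write $\mu_n$ for the mean at every level.

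Let $\mathcal B^{(k)}$ be the Boolean algebra of sequences $A=(A(n))_{n\geq1}$ with $A(n)\subseteq X_n^{(k)}$. Pulling back along the projections embeds $\mathcal B^{(k)}$ in $\mathcal B^{(k+1)}$, and it preserves the means, the values of $\Lambda$, and $H_e$-invariance. Let $\mathcal B$ be the union of these algebras, and let $\mathcal B_e\subseteq\mathcal B$ consist of the sequences of $H_e$-invariant sets. Fix a non-principal ultrafilter $p$ on $\mathbb N$ and define
\[
\nu(A):=\lim_{n\to p}\mu_n(A(n)),\qquad
\lambda(A_0\times\cdots\times A_d):=\lim_{n\to p}\Lambda(A_0(n),\ldots,A_d(n)).
\]

By Stone's theorem, we may identify $\mathcal B$ with the algebra of clopen subsets of a compact space $\Omega$. The expressions above are nonnegative and additive in each argument, so they define finitely additive probability measures on the clopen subsets of $\Omega$ and of $\Omega^V$. By compactness these are countably additive. They therefore extend to probability measures on $\Sigma:=\sigma(\mathcal B)$ and on the product $\sigma$-algebra. Every marginal of $\lambda$ is $\nu$. Put $\Sigma_e:=\sigma(\mathcal B_e)$. These $\sigma$-algebras decrease with $e$, and $\Sigma_{\{i\}}=\Sigma$.

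We now check the hypotheses of Lemma \ref{lem-removal}. Fix $e\in P$ and $j\in e$.

(a) For $A\in\mathcal B_e$ and $i\in e$, parts (i) and (ii) of Lemma \ref{lem-extension} show that the event $\{\omega_i\in A,\ \omega_j\notin A\}$ is $\lambda$-null. So $1_A(\omega_i)=1_A(\omega_j)$ almost surely. The sets with this property form a $\sigma$-algebra, and (a) follows.

(b) Let $A_i\in\mathcal B$ for $i\in V\setminus e$, and first let $f$ be a linear combination of indicators of members of $\mathcal B_e$. Choose $k$ such that all the sets involved lie in $\mathcal B^{(k)}$. Apply Lemma \ref{lem-extension} to each $X_n^{(k)}$, and form term by term
\[
U:=\bigcap_{i\in V\setminus e}\pi_i^{-1}(A_i)\in\mathcal B^{(k+1)}.
\]
Part (iii) of that lemma gives $U\in\Sigma_{>e}$. Parts (i) and (ii) give the equality in
\[
\Bigl|\int f(\omega_j)\prod_{i\in V\setminus e}1_{A_i}(\omega_i)\,d\lambda\Bigr|
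=\Bigl|\int_Uf\,d\nu\Bigr|\leq\bigl\|\mathbb E(f|\Sigma_{>e})\bigr\|_{L^1(\nu)}.
\]
The two outer terms are continuous in $f$ and in each $1_{A_i}$ with respect to the $L^1(\nu)$ norm. Hence the inequality between them holds for all bounded $\Sigma_e$-measurable $f$ and all $A_i\in\Sigma$. This proves (b).

Finally, the sequence $E:=(E_n)\in\mathcal B$ satisfies $\nu(E)\geq\varepsilon$ and $\lambda(E^V)=0$. This contradicts Lemma \ref{lem-removal} and proves Theorem \ref{thm-positive}.\qed

\end{document}
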